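\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hL}{\mathcal{L}}
\newcommand{\hN}{\mathcal{N}}
\newcommand{\hM}{\mathcal{M}}
\newcommand{\hI}{\mathcal{I}}
\newcommand{\hE}{\mathcal{E}}
\newcommand{\kp}{\kappa}
\newcommand{\sg}{\varsigma}
\newcommand{\bsg}{\bar\sigma}

\title{Maximum bound principles and energy dissipation for linear exponential time differencing schemes of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
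\maketitle

\begin{abstract}
For semilinear parabolic equations $u_t=\hL u+f(u)$, Du, Ju, Li, and Qiao proved that first- and second-order exponential time differencing (ETD) Runge--Kutta schemes preserve the maximum bound principle for every time step, and asked whether schemes of higher order can do so. We show that they can if the semigroup generated by $\hL$ satisfies a Harnack inequality in time. This inequality holds for the Laplacian and, uniformly in the mesh size, for its central difference approximation. For every order we construct an explicit ETD Runge--Kutta scheme, with no cut-off or rescaling, that preserves the maximum bound principle unconditionally and, for gradient flows, dissipates the original energy unconditionally. We then prove that the Harnack inequality cannot be dropped: for one convection-diffusion equation, every explicit ETD Runge--Kutta scheme of order greater than two violates the bound for all small time steps. For general operators we obtain unconditionally bound-preserving integrating factor schemes of every order. The results extend to vector- and matrix-valued equations.
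\end{abstract}

\section{Introduction}

Many models of phase transition and population dynamics take the form
\begin{equation}\label{intro}
u_t=\hL u+f(u),
\end{equation}
where $\hL$ is a local or nonlocal diffusion operator and $f(\beta)\le0\le f(-\beta)$ for some $\beta>0$. The standard example is the Allen--Cahn equation $u_t=\varepsilon^2\Delta u+u-u^3$, with $\beta=1$. Such equations satisfy the \emph{maximum bound principle} (MBP): data bounded by $\beta$ in absolute value produce a solution with the same bound. When $\hL$ is self-adjoint, they also dissipate an energy. One would like a time discretization to keep both properties for every step size.

Du, Ju, Li, and Qiao \cite{DJLQ} developed an abstract framework for the MBP. They proved that the stabilized exponential time differencing (ETD) schemes of first and second order, ETD1 and ETDRK2, preserve it unconditionally. Their argument needs an interpolation formula with nonnegative weights and therefore stops at order two. They left open whether other ETD Runge--Kutta schemes of higher order preserve the MBP, and whether stabilized integrating factor (IF) schemes do so unconditionally.

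Later work has followed two routes. IF Runge--Kutta schemes preserve the MBP up to order four under a step restriction \cite{JLQY}, and unconditionally up to order three after stabilization \cite{LLJF}; parametric variants reach order four \cite{ZYQS}. On the other route, the bound is enforced by a nonlinear correction, either a cut-off of the solution \cite{LYZ,DLZ} or a rescaling of the interpolation polynomial \cite{QWZZ,LQW}. The works closest to ours are those of Quan, Wang, Zheng, and Zhou \cite{QWZZ} and Liu, Quan, and Wang \cite{LQW}. Their rescaled ETD schemes have arbitrary order and preserve the MBP unconditionally, but beyond order two their energy law requires a step restriction. Unconditional dissipation of the original energy is known for ETD schemes of order two \cite{FY} and, for Lipschitz $f$, of order three \cite{FSY}. The recent paper \cite{QZZ} treats higher orders under a step restriction and describes the unconditional fourth-order case as unresolved.

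There is also evidence against a linear solution of the problem. Unconditionally positive rational approximations of the exponential have order at most one \cite{BC}. Exponential Runge--Kutta methods of ETD type that are positive for all nonnegative forcing terms have order at most two \cite{OV}. However, the forcing term in \eqref{intro} is not arbitrary. It is a function of the solution, and diffusion relates its values at different times.

In this paper we study the following question: \emph{for which operators $\hL$ are there linear ETD Runge--Kutta schemes of high order that preserve the MBP and the energy law unconditionally?} Here ``linear'' means that each stage is a fixed linear combination, with functions of $\hL$ as coefficients, of the previous solution and of the nonlinear term at earlier stages. Our answer has three parts.

First, suppose that $\e^{t\hL}\le H\e^{2t\hL}$ for small $t$, in the sense of positive operators. For every $p\ge2$ we construct a linear scheme of order $p$, with coefficient functions depending only on $p$ and $H$, that preserves the MBP for all time steps (Theorem \ref{thm:mbp}). Its error bound involves only time derivatives of the solution (Theorem \ref{thm:err}). With a larger stabilizing constant, the same scheme dissipates the original energy for all time steps (Theorem \ref{thm:energy}). For the central difference Laplacian, one scheme serves all mesh sizes.

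Second, the corresponding statement for the whole class of operators in \cite{DJLQ} is false. In that class, no explicit ETD Runge--Kutta scheme of order three or more preserves the MBP, even for small time steps and whatever the stabilizing constant (Theorem \ref{thm:barrier}). Thus the order of ETDRK2 is optimal there.

Third, if one gives up the exact preservation of steady states, the barrier disappears. Stabilized IF schemes of every order preserve the MBP unconditionally without the Harnack inequality (Theorem \ref{thm:if}).

The first part is an existence result. The schemes are given explicitly, but the numbers of stages certified by our proof are far too large for computation.

Section \ref{sec:model} sets up the framework and verifies the Harnack inequality in examples. Section \ref{sec:etd} constructs and analyzes the ETD schemes. Section \ref{sec:general} treats operators without the Harnack inequality, and Section \ref{sec:matrix} treats vector- and matrix-valued equations. Section \ref{sec:end} contains concluding remarks.

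\section{Maximum bound principle and Harnack inequality for the model equation}\label{sec:model}

\subsection{Abstract framework}

Let $K$ be a compact metric space, such as a torus, the closure of a bounded domain, or a finite set of mesh nodes. Let $X=C(K)$ with the supremum norm $\|\cdot\|$. Inequalities between functions are pointwise. For operators, $P\le P'$ means that $Pw\le P'w$ for all $w\ge0$. We consider
\begin{equation}\label{model}
u_t=\hL u+f(u)+g,\qquad u(0)=u_0\in X,\qquad \|u_0\|\le\beta,
\end{equation}
where $g\in X$ carries the boundary data.

\begin{assumption}\label{a1}
The operator $\hL$ generates a strongly continuous semigroup $S(t)$ of positive operators on $X$. The constant function $1$ belongs to $D(\hL)$, and $\hL1\le0$.
\end{assumption}

\begin{assumption}\label{a2}
We have $f\in C^1([-\beta,\beta])$, $f(\beta)\le0\le f(-\beta)$, and $|g|\le-\beta\hL1$. We write $\ell=\max_{|\xi|\le\beta}|f'(\xi)|$.
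\end{assumption}

Assumption \ref{a1} gives $S(t)1\le1$, so $S(t)$ is a contraction. For periodic and homogeneous Neumann conditions, $\hL1=0$ and $g=0$. For a space-discrete or bounded nonlocal Dirichlet problem, $\hL$ is the operator with zero boundary values and $g$ is the contribution of the boundary values. The condition on $g$ then holds when these values are bounded by $\beta$. The data are independent of time, except in Section \ref{sec:if}. We do not treat the space-continuous Dirichlet problem for differential operators.

The following assumption is the one we add to the framework of \cite{DJLQ}.

\begin{assumption}[Harnack inequality]\label{a3}
There are $H\ge1$ and $t_*\in(0,\infty]$ such that $S(t)\le HS(2t)$ for $0<t\le t_*$.
\end{assumption}

As in \cite{DJLQ}, we introduce a stabilizing constant $\kp>0$ and set
\[
\hL_\kp=\kp\hI-\hL,\qquad \hN[w]=\kp w+f(w)+g,\qquad T(t)=\e^{-\kp t}S(t),\qquad R(t)=\kp\int_0^tT(r)\d r .
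\]
Then \eqref{model} reads $u_t+\hL_\kp u=\hN[u]$. Except in Section \ref{sec:general}, we require
\begin{equation}\label{kappa}
\kp\ge\max\{2\ell,\,1/t_*\}.
\end{equation}
The operators $T(t)$ and $R(t)$ are positive and commute, and $R(t)$ increases with $t$.

To handle the two bounds together, let $\sg\in\{1,-1\}$. For $\|w\|\le\beta$ we have
\begin{equation}\label{split}
\hL_\kp\beta-\sg\hN[w]=q+\hM[w],\qquad q\ge0,\qquad
\frac\kp2(\beta-\sg w)\le\hM[w]\le\frac{3\kp}2(\beta-\sg w),
\end{equation}
where $q=-\beta\hL1-\sg g-\sg f(\sg\beta)$ and $\hM[w]=\kp(\beta-\sg w)+\sg(f(\sg\beta)-f(w))$. Indeed, $|f(\sg\beta)-f(w)|\le\ell(\beta-\sg w)$. We also have
\begin{equation}\label{const}
\beta=T(t)\beta+\int_0^tT(r)\hL_\kp\beta\d r .
\end{equation}
By \eqref{split} and \eqref{const}, the map $w\mapsto T(t)u_0+\int_0^tT(t-s)\hN[w(s)]\d s$ preserves the bound $\beta$. It is a contraction on short time intervals. Hence, as in \cite{DJLQ}, \eqref{model} has a unique global mild solution with $\|u(t)\|\le\beta$.

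We use Assumption \ref{a3} through the next lemma. For $0<\eta\le1$ define
\[
B(\eta)=\max\big\{(\e H)^{\lceil\log_2(1/\eta)\rceil},\ 2\e H/\eta\big\}.
\]

\begin{lemma}\label{lem:H}
Suppose that Assumptions \ref{a1} and \ref{a3} and \eqref{kappa} hold. If $t>0$ and $\eta t\le\rho\le t$, then

{\rm(i)} $T(\rho)\le B(\eta)\big(T(t)+R(t)\big)$;

{\rm(ii)} $T(\rho)\le B(\eta)\big(T(t)+R(2t/3)T(\rho)\big)$.
\end{lemma}

\begin{proof}
For $0\le r\le\min\{\rho,t_*\}$ we have $S(\rho)=S(\rho-r)S(r)\le HS(\rho+r)$. Hence
\begin{equation}\label{basic}
T(\rho)\le\e H\,T(\rho+r),\qquad 0\le r\le\min\{\rho,1/\kp\}.
\end{equation}
If $\kp t\le1$, at most $\lceil\log_2(1/\eta)\rceil$ applications of \eqref{basic} give $T(\rho)\le B(\eta)T(t)$, which proves both claims.

If $\kp t>1$, put $a=\eta/(2\kp)$, so that $a\le\min\{\rho,1/\kp,2t/3\}$. Averaging \eqref{basic} over $r\in[0,a]$ gives
\[
T(\rho)\le\frac{2\e H}{\eta}\,\kp\int_0^aT(\rho+r)\d r .
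\]
This implies (ii). It also implies (i) when $\rho+a\le t$. When $\rho+a>t$, (i) follows from \eqref{basic} with $r=t-\rho$.
\end{proof}

\subsection{Examples of the linear operator $\hL$}

Assumption \ref{a1} is standard for the operators below, so we only discuss Assumption \ref{a3}.

\subsubsection{Infinite dimensional examples}

\begin{example}[Laplacian]\label{ex:lap}
The Gaussian kernel on $\R^d$ satisfies $G_t\le2^{d/2}G_{2t}$. On a box with periodic or Neumann conditions, the heat kernel is a sum of translated and reflected Gaussians. Thus $\hL=\varepsilon^2\Delta$ satisfies Assumption \ref{a3} with $H=2^{d/2}$ and $t_*=\infty$. This is the simplest case of the Li--Yau inequality \cite{LY}.
\end{example}

\begin{example}[Second-order elliptic operators]
Let $\hL=A(x):\nabla^2+\mathbf b(x)\cdot\nabla$ be uniformly elliptic on a torus, with H\"older continuous coefficients. For $t\le1$, the Krylov--Safonov inequality \cite{KS} states that a nonnegative solution of $w_t=\hL w$ in $(0,2t]\times B_{\sqrt t}(x)$ satisfies $w(t,x)\le Hw(2t,x)$. The constant $H$ depends only on $d$, the ellipticity constants, and $\max|\mathbf b|$. This is Assumption \ref{a3} with $t_*=1$.
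\end{example}

\begin{example}[Nonlocal operators]
If $\hL+\alpha\hI$ is a bounded positive operator, then $\e^{\alpha t}S(t)$ increases with $t$. We may therefore take $H=\e$ and $t_*=1/\alpha$. This covers nonlocal diffusion with an integrable kernel, including volume constraints.

Next, suppose that $\hL$ satisfies Assumption \ref{a3} with $t_*=\infty$, and let $0<s<1$. The semigroup generated by $-(-\hL)^s$ is $\int_0^\infty S(t^{1/s}r)\,\pi_s(\mathrm dr)$ for a probability measure $\pi_s$. By the first line of the proof of Lemma \ref{lem:H}, it satisfies Assumption \ref{a3} with the constant $H^{\lceil1/s\rceil}$.
\end{example}

\subsubsection{Finite dimensional examples}

Let $\Delta_h$ be the central difference Laplacian on $(0,1)^d$ with $h=1/M$, $M\ge2$. Its semigroup is a Kronecker product of one-dimensional semigroups. After rescaling time, it suffices to study the stencil $(1,-2,1)$.

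\begin{example}[Periodic and Neumann conditions]\label{ex:per}
On $\mathbb Z$ the kernel is $G_t(j)=\e^{-2t}I_{|j|}(2t)$, where $I_j$ is the modified Bessel function. For $j\ge0$, the function $r(y)=yI_j'(y)/I_j(y)$ is positive, and Bessel's equation gives $yr'=y^2+j^2-r^2$. We claim that $r(y)>y-1$. This is clear for $y\le1$. At a first point $y>1$ of equality we would have $r'\le1$, whereas $yr'=j^2+2y-1>y$.

The claim says that $tG_t(j)$ increases with $t$, so $G_t\le2G_{2t}$. This inequality survives periodization and even reflection. Hence $\varepsilon^2\Delta_h$ satisfies Assumption \ref{a3} with $H=2^d$ and $t_*=\infty$, for every $h$.
\end{example}

\begin{example}[Dirichlet conditions]\label{ex:dir}
With $\theta_m=m\pi/M$, the kernel on $\{1,\dots,M-1\}$ is
\[
G_t(i,j)=\frac2M\sum_{m=1}^{M-1}\sin(i\theta_m)\sin(j\theta_m)\,\e^{-4t\sin^2(\theta_m/2)} .
\]
We show that $G_t\le H_0G_{2t}$ for $t\le M^2$, with an absolute constant $H_0$. By reflection we may assume $i+j\le M$. The identity
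\[
\sin i\theta\,\sin j\theta=\sin\theta\sum_{l=1}^{\min(i,j)}\sin\big((|i-j|+2l-1)\theta\big)
\]
writes $G_t(i,j)$ as a sum of entries $G_t(1,j')$ with $1\le j'\le M-1$. So we may take $i=1$.

For $M\ge3$ we have $\partial_t\log G_t(1,j)=-2+G_t(2,j)/G_t(1,j)$. This is smallest for $j=1$, because all $2\times2$ minors of the transition matrix of a birth and death process are nonnegative \cite{KM}. So we may also take $j=1$.

It remains to note that $G_t(1,1)$ lies between two absolute multiples of $(1+t)^{-3/2}$ for $t\le2M^2$. For the upper bound, use $G_t(1,1)\le1$ and $G_t(1,1)\le2\pi^2M^{-3}\sum_m m^2\e^{-4tm^2/M^2}$. For the lower bound, keep the terms with $m\le\max\{1,M/(2\sqrt{1+t})\}$. Each of them is at least $8\e^{-2\pi^2}m^2/M^3$.

Hence $\varepsilon^2\Delta_h$ satisfies Assumption \ref{a3} with $H=H_0^d$ and $t_*=\varepsilon^{-2}$, for every $h$.
\end{example}

\section{Exponential time differencing of arbitrary order}\label{sec:etd}

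Throughout this section, $p\ge2$ is fixed, $\tau>0$ is the time step, and $t_n=n\tau$.

\subsection{ETD schemes and discrete MBPs}

As in \cite{DJLQ,QWZZ}, we gain one order at a time by inserting lower-order values into the variation-of-constants formula. The difference lies in the formula used to approximate the nonlinear term.

For $2\le k\le p$, let $\Pi y=\sum_{j=1}^ky(\gamma_j)P_j$ be the Lagrange interpolant of degree $k-1$ at the nodes $\gamma_j=j/(3k)\in(0,1/3]$. Put
\[
\Lambda_k=\max_{0\le\sigma\le1}\sum_{j=1}^k\big(|P_j(\sigma)|+|P_j'(\sigma)|\big)\ge1 .
\]
Let $\epsilon_k>0$, and let $m_k$ be a positive multiple of $3k$. For $\sigma\in(0,1]$, write $\bsg=\lceil m_k\sigma\rceil/m_k$. Let $\chi$ be the indicator function of $(1/3,1]$, and define
\begin{equation}\label{Q}
(Q_ky)(\sigma)=y(\bsg)+\big[\Pi y(\sigma)-\Pi y(\bsg)\big]+\epsilon_k\chi(\sigma)\big[y(1)-\Pi y(1)\big].
\end{equation}
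The operator $Q_k$ uses only the values $y(i/m_k)$, $1\le i\le m_k$. It reproduces polynomials of degree less than $k$.

The first term in \eqref{Q} is a piecewise constant approximation with a positive weight. The second term restores the order and has small weights of both signs. The third term does not affect the order. It places a positive weight on the latest time, and we shall see that this weight dominates the negative weights near $\sigma=0$.

Given $v^n$, define for $t>0$
\begin{equation}\label{scheme}
\begin{aligned}
W_1(t)&=T(t)v^n+\int_0^tT(r)\hN[v^n]\d r,\\
W_k(t)&=T(t)v^n+t\int_0^1T((1-\sigma)t)\,Q_k\big[\hN[W_{k-1}(\,\cdot\,t)]\big](\sigma)\d\sigma,\qquad 2\le k\le p .
\end{aligned}
\end{equation}
The \emph{ETDRK$p$ scheme} is $v^0=u_0$, $v^{n+1}=W_p(\tau)$.

Each value of $W_k$ needs $m_k$ values of $W_{k-1}$. Thus ETDRK$p$ is an explicit exponential Runge--Kutta scheme in the standard form of \cite{HO}, recalled in \eqref{erk} below. It has at most $p\,m_2\cdots m_p$ stages, all with abscissas in $[0,1]$. The weights of $Q_k$ are piecewise polynomials with sum one. Hence the coefficients are combinations of exponentials and $\varphi$-functions of multiples of $\tau\hL_\kp$, and steady states are preserved exactly.

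We choose the parameters recursively, together with auxiliary functions $C_k(\eta)$ on $(0,1]$. Let $C_1(\eta)=2B(\eta)+3$. For $k\ge2$, put $\Gamma_k=\Lambda_kC_{k-1}(1/(3k))$ and
\begin{equation}\label{par}
\epsilon_k=\frac1{24p^2\Gamma_k},\qquad
m_k=3k\Big\lceil\frac{2\Gamma_k}{k\epsilon_k}\Big\rceil,\qquad
C_k(\eta)=\frac4{\epsilon_k}\big(7C_{k-1}(1/m_k)+B(\eta)\big)C_{k-1}(\eta).
\end{equation}
These quantities depend only on $p$ and $H$. Each $C_k$ is nonincreasing and at least one, and $m_k\ge6\Gamma_k/\epsilon_k$. From \eqref{Q},
\begin{equation}\label{Q2}
(Q_ky)(\sigma)=y(\bsg)+\epsilon_k\chi(\sigma)y(1)+\sum_{j=1}^k\alpha_j(\sigma)y(\gamma_j),\qquad
\sum_{j=1}^k|\alpha_j(\sigma)|\le\Lambda_k\Big(\frac1{m_k}+\epsilon_k\chi(\sigma)\Big).
\end{equation}
Since $\epsilon_k+\Lambda_k(1/m_k+\epsilon_k)\le3\Lambda_k\epsilon_k$, we have, in any norm,
\begin{equation}\label{omega}
\|(Q_ky)(\sigma)-y(\bsg)\|\le\omega\sup_{(0,1]}\|y\|,\qquad \omega=\frac1{8p^2}.
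\end{equation}

Suppose that $\|v^n\|\le\beta$. For $\sg=\pm1$, the distances to the bound are
\[
V_0=\beta-\sg v^n,\qquad V_k(t)=\beta-\sg W_k(t).
\]
With $q$ from \eqref{split}, let $z(t)=T(t)V_0+\int_0^tT(r)q\d r$. Since $V_0,q\ge0$,
\begin{equation}\label{z}
0\le T(t)V_0\le z(t),\qquad T(r)z(s)\le T(r+s)V_0+z(t)\quad\text{if }r+s\le t .
\end{equation}
The key step is to show that these distances satisfy a Harnack inequality of their own, for arbitrarily large $t$.

\begin{lemma}\label{lem:key}
Suppose that Assumptions \ref{a1}--\ref{a3} and \eqref{kappa} hold and that $\|v^n\|\le\beta$. For $1\le k\le p$, both signs $\sg$, and all $t>0$,

{\rm(i)} $V_k(t)\ge z(t)\ge0$;

{\rm(ii)} $T(r)V_k(s)\le C_k(\eta)V_k(t)$ whenever $0<\eta\le1$, $r\ge0$, $s\ge\eta t$, and $r+s\le t$.
\end{lemma}

\begin{proof}
We use induction on $k$. In the proofs of (ii) we write $\rho=r+s\in[\eta t,t]$ and $B=B(\eta)$.

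For $k=1$, \eqref{split} and \eqref{const} give
\[
z(t)+\tfrac12R(t)V_0\le V_1(t)\le z(t)+\tfrac32R(t)V_0,
\]
which proves (i). Note that $T(r)R(s)=\kp\int_r^\rho T(r')\d r'\le R(t)$. By \eqref{z} and Lemma \ref{lem:H}(i),
\[
T(r)V_1(s)\le z(t)+T(\rho)V_0+\tfrac32R(t)V_0\le(1+B)z(t)+\big(B+\tfrac32\big)R(t)V_0\le C_1(\eta)V_1(t).
\]

Now let $k\ge2$, and assume the lemma for $k-1$. Part (i) for both signs gives $\|W_{k-1}(t)\|\le\beta$. Write
\[
V=V_{k-1},\qquad C=C_{k-1}(1/(3k)),\qquad C'=C_{k-1}(1/m_k)\ge C,\qquad Z(t)=R(2t/3)V(t).
\]
Fix $t$, and put $y(\sigma)=\hM[W_{k-1}(\sigma t)]$. Since $Q_k$ preserves constants, \eqref{split} and \eqref{const} give
\[
V_k(t)=z(t)+t\int_0^1T((1-\sigma)t)(Q_ky)(\sigma)\d\sigma,\qquad
\frac\kp2V(\sigma t)\le y(\sigma)\le\frac{3\kp}2V(\sigma t).
\]
Let $J_1$ and $J_2$ be the parts of the integral term over $(0,1/3]$ and $(1/3,1]$, respectively.

First let $\sigma>1/3$. Then $\bsg/(3k)\le\gamma_j\le\bsg$. The induction hypothesis with $r=0$ gives $V(\gamma_jt)\le CV(\bsg t)$ and $V(\bsg t)\le CV(t)$. By \eqref{Q2} and \eqref{par},
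\[
\sum_j|\alpha_j(\sigma)|\,y(\gamma_j)\le2\Lambda_k\epsilon_k\cdot\frac{3\kp}2CV(\bsg t)\le\frac\kp2V(\bsg t)\le y(\bsg).
\]
Therefore
\[
\frac{\epsilon_k\kp}2V(t)\le\epsilon_ky(1)\le(Q_ky)(\sigma)\le2y(\bsg)+\epsilon_ky(1)\le\frac{9\kp}2CV(t).
\]
Since $\kp t\int_{1/3}^1T((1-\sigma)t)\d\sigma=R(2t/3)$, we obtain
\begin{equation}\label{J2}
\frac{\epsilon_k}2Z(t)\le J_2\le\frac92CZ(t).
\end{equation}

Next let $\sigma\le1/3$ and $0<\gamma\le1/3$. For $r'\in[t/3,2t/3]$, the number $r''=(1-\sigma)t-r'$ is nonnegative and satisfies $r''+\gamma t\le t$. The induction hypothesis gives
\[
T((1-\sigma)t)V(\gamma t)=T(r')T(r'')V(\gamma t)\le C_{k-1}(\gamma)T(r')V(t).
\]
Averaging over $r'$, we find
\[
0\le T((1-\sigma)t)\,y(\gamma)\le\frac{9C_{k-1}(\gamma)}{2t}Z(t).
\]
We apply this with $\gamma=\gamma_j$ and with $\gamma=\bsg$, which lies in $[1/m_k,1/3]$ because $3$ divides $m_k$. By \eqref{Q2} and the inequality $3\Lambda_kC/(2m_k)\le\epsilon_k/4$,
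\begin{equation}\label{J1}
-\frac{\epsilon_k}4Z(t)\le J_1\le\Big(\frac32C'+\frac{\epsilon_k}4\Big)Z(t).
\end{equation}
Adding \eqref{J2} and \eqref{J1} yields, for every $t>0$,
\begin{equation}\label{two}
z(t)+\frac{\epsilon_k}4Z(t)\le V_k(t)\le z(t)+7C'Z(t).
\end{equation}
This proves (i).

For (ii), the induction hypothesis and the monotonicity of $R$ give
\[
T(r)Z(s)=R(2s/3)T(r)V(s)\le C_{k-1}(\eta)Z(t).
\]
They also give $T(\rho)V_0\le V(\rho)\le C_{k-1}(\eta)V(t)$. Hence \eqref{z} and Lemma \ref{lem:H}(ii) imply
\[
T(r)z(s)\le z(t)+B\big(T(t)V_0+R(2t/3)T(\rho)V_0\big)\le(1+B)z(t)+BC_{k-1}(\eta)Z(t).
\]
Using the upper bound in \eqref{two} at $s$ and the lower bound at $t$, we conclude that
\[
T(r)V_k(s)\le(1+B)z(t)+(7C'+B)C_{k-1}(\eta)Z(t)\le C_k(\eta)V_k(t).\qedhere
\]
\end{proof}

\begin{theorem}[Maximum bound principle of the ETDRK$p$ scheme]\label{thm:mbp}
Suppose that Assumptions \ref{a1}--\ref{a3} and \eqref{kappa} hold. For every $p\ge2$, the ETDRK$p$ scheme with the parameters \eqref{par} preserves the MBP unconditionally. That is, for every $\tau>0$, all $v^n$ and all stage values are bounded by $\beta$ in the supremum norm.
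\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:key}(i) with both signs, and use induction on $n$.
\end{proof}

\subsection{Convergence analysis of the ETD schemes}

Define $\theta$ by $1+\theta=(1+\omega)(1+\ell/\kp)$. Then $\theta\le1$ under \eqref{kappa}, and $\theta\le1/(2p^2)$ if $\kp\ge4p^2\ell$.

\begin{theorem}\label{thm:err}
Under the hypotheses of Theorem \ref{thm:mbp}, suppose that $\phi(t)=\hN[u(t)]$ belongs to $C^p([0,t_f];X)$, and put $M_k=\max_t\|\phi^{(k)}(t)\|/k!$. Then, for every $\tau>0$ and $t_n\le t_f$,
\[
\|v^n-u(t_n)\|\le3t_n\e^{c\kp t_n}\,\tau^p\sum_{k=1}^p(2\kp)^{p-k}M_k,\qquad c=(1+\theta)^p-1 .
\]
In particular, the bound does not involve $H$ or any norm of $\hL$. If $\kp\ge4p^2\ell$, then $c\le1$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:mbp}, all stages lie in the ball of radius $\beta$, where $\hN$ has Lipschitz constant $\kp+\ell$. By \eqref{omega}, $Q_k$ has norm at most $1+\omega$. Let $W_k$ and $\widetilde W_k$ start from two elements $v$ and $\tilde v$ of this ball. Induction on $k$ gives
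\[
\|W_k(t)-\widetilde W_k(t)\|\le\big[\e^{-\kp t}+(1-\e^{-\kp t})(1+\theta)^k\big]\|v-\tilde v\| ,
\]
because the bracket is at most $(1+\theta)^k$. So one step has Lipschitz constant at most $1+c\kp\tau$.

Now let $W_k$ start from $u(t_n)$, and put $\delta_k=\sup_{t\le\tau}\|W_k(t)-u(t_n+t)\|$. Then $\delta_1\le\tau^2M_1$. For $k\ge2$, let $y(\sigma)=\phi(t_n+\sigma t)$. Since $Q_k$ reproduces the Taylor polynomial of $y$ of degree $k-1$, we have $\|Q_ky-y\|\le(2+\omega)\tau^kM_k$. Comparing \eqref{scheme} with the variation-of-constants formula gives
\[
\delta_k\le2\kp\tau\delta_{k-1}+3\tau^{k+1}M_k .
\]
Thus $\delta_p\le3\tau^{p+1}\sum_k(2\kp)^{p-k}M_k$. The error after $n$ steps is at most $n(1+c\kp\tau)^n$ times this bound.
\end{proof}

\subsection{Energy stability of the ETD schemes for gradient flow models}

Suppose that $K$ carries a finite measure for which $S(t)$ extends to a self-adjoint contraction semigroup on $L^2(K)$. We denote its generator again by $\hL$, and the inner product and norm by $(\cdot,\cdot)$ and $\|\cdot\|_2$. With $F'=-f$, equation \eqref{model} is the gradient flow of
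\[
E[w]=\frac12\|(-\hL)^{1/2}w\|_2^2-(g,w)+\int_KF(w).
\]
We assume that $u_0$ lies in the $L^2$ domain of $\hL$, which is automatic in the space-discrete case. Then so does every $v^n$, because the sources in \eqref{scheme} are piecewise polynomial in time. Let $\Phi(t)=\int_0^tT(r)\d r$.

\begin{theorem}\label{thm:energy}
In this setting, suppose that the hypotheses of Theorem \ref{thm:mbp} hold and that $\kp\ge4p^2\ell$. Then, for every $\tau>0$ and $n\ge0$,
\[
E[v^{n+1}]\le E[v^n]-\frac1{20}\big\|\Phi(\tau)^{1/2}\big(\hL v^n+f(v^n)+g\big)\big\|_2^2 .
\]
\end{theorem}

\begin{proof}
We compare the increments $D_k(t)=W_k(t)-v^n$ with those of a linear recursion having positive weights. Put $\psi=\hL v^n+f(v^n)+g$ and $\delta=\|\Phi(\tau)^{1/2}\psi\|_2$. Since $T(t)v^n=v^n-\Phi(t)\hL_\kp v^n$, we have $D_1(t)=\Phi(t)\psi$. Since $Q_k$ preserves constants, we have for $k\ge2$
\[
D_k(t)=\Phi(t)\psi+t\int_0^1T((1-\sigma)t)\big[\kp D_{k-1}(\bsg t)+h_k(\sigma)\big]\d\sigma .
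\]
Here, by \eqref{omega} and Theorem \ref{thm:mbp},
\[
\|h_k(\sigma)\|_2\le\big(\ell+\omega(\kp+\ell)\big)\sup_{s\le t}\|D_{k-1}(s)\|_2=\theta\kp\sup_{s\le t}\|D_{k-1}(s)\|_2 .
\]
Define functions of $\hL$ by $\Psi_1(t)=\Phi(t)$ and
\[
\Psi_k(t)=\Phi(t)+\kp t\int_0^1T((1-\sigma)t)\Psi_{k-1}(\bsg t)\d\sigma .
\]
At a point $-\lambda\le0$ of the spectrum of $\hL$, the value of $\Phi(t)$ increases with $t$ and satisfies $(\kp+\lambda)\Phi(t)\le1$. Induction on $k$ gives the scalar inequalities
\begin{equation}\label{Psi}
\Phi(t)\le\Psi_k(t)\le k\Phi(t),\qquad 0\le\lambda\Psi_k(t)\le1 .
\end{equation}

Introduce the norm $|w|_*=\|\Phi(\tau)^{-1/2}w\|_2$. Then
\begin{equation}\label{norm}
\kp\|w\|_2^2+\|(-\hL)^{1/2}w\|_2^2\le|w|_*^2,\qquad |\Psi_k(t)\psi|_*\le k\delta\quad(t\le\tau).
\end{equation}
In the spectral representation, the Cauchy--Schwarz inequality with weight $\e^{-(\kp+\lambda)(t-s)}$ gives, for $t\le\tau$,
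\begin{equation}\label{duh}
\Big|\int_0^tT(t-s)h(s)\d s\Big|_*^2\le\int_0^t\e^{-\kp(t-s)}\|h(s)\|_2^2\d s\le\frac1\kp\sup_s\|h(s)\|_2^2 .
\end{equation}
Let $\bar e_k=\sup_{t\le\tau}|D_k(t)-\Psi_k(t)\psi|_*$. Subtracting the two recursions and using \eqref{norm} and \eqref{duh}, we get
\[
\bar e_1=0,\qquad \bar e_k\le\bar e_{k-1}+\theta\big((k-1)\delta+\bar e_{k-1}\big).
\]
Since $\theta\le1/(2p^2)$, induction shows that $\bar e_k\le\theta\delta\sum_{j=2}^k(j-\frac34)\le\theta\delta k^2/2\le\delta/4$ for $k\le p$.

Thus $D=v^{n+1}-v^n$ equals $\Psi\psi+e$, where $\Psi=\Psi_p(\tau)$ and $|e|_*\le\delta/4$. Taylor's formula for $F$ on $[-\beta,\beta]$ gives
\begin{align*}
E[v^{n+1}]-E[v^n]&\le-(\psi,D)+\frac12\|(-\hL)^{1/2}D\|_2^2+\frac\ell2\|D\|_2^2\\
&=-\Big(\psi,\Psi\big(\hI+\tfrac12\hL\Psi\big)\psi\Big)-\big((\hI+\hL\Psi)\psi,e\big)+\frac12\|(-\hL)^{1/2}e\|_2^2+\frac\ell2\|D\|_2^2 .
\end{align*}
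By \eqref{Psi} and \eqref{norm}, the four terms are bounded above by
\[
-\frac{\delta^2}2,\qquad\frac{\delta^2}4,\qquad\frac{\delta^2}{32},\qquad
\frac\ell{2\kp}\Big(p+\frac14\Big)^2\delta^2\le\frac{81}{512}\delta^2,
\]
respectively. Their sum is at most $-31\delta^2/512\le-\delta^2/20$.
\end{proof}

\begin{remark}
The last two proofs use Assumption \ref{a3} only to keep the stages in $[-\beta,\beta]$. If $|f'|\le\ell$ on all of $\R$, as is commonly assumed \cite{FSY,QZZ}, they remain valid without it. One may then take $\epsilon_k=0$ and any admissible $m_k\ge8p^2\Lambda_k$, since this gives \eqref{omega}.
\end{remark}

Examples \ref{ex:per} and \ref{ex:dir} give the following consequence.

\begin{corollary}
For every $p\ge2$ and $d\ge1$, there is a single linear ETD Runge--Kutta scheme of order $p$ with the following property. Consider $u_t=\varepsilon^2\Delta_hu+u-u^3$ on $(0,1)^d$ with periodic, homogeneous Neumann, or time-independent Dirichlet conditions, and with data bounded by one. With $\kp=8p^2$, the scheme satisfies $\|v^n\|\le1$ and $E[v^{n+1}]\le E[v^n]$ for all $\tau>0$, all $h$, and all $\varepsilon\le1$.
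\end{corollary}

\section{Operators without the Harnack inequality}\label{sec:general}

\subsection{An order barrier for ETD schemes}

An explicit exponential Runge--Kutta scheme \cite{HO} has the form
\begin{equation}\label{erk}
U_i=T(c_i\tau)v^n+\tau\sum_{j<i}a_{ij}(\tau\hL_\kp)\hN[U_j],\qquad
v^{n+1}=T(\tau)v^n+\tau\sum_jb_j(\tau\hL_\kp)\hN[U_j],
\end{equation}
with finitely many stages and $c_i\ge0$. We allow each coefficient to be the Laplace transform of any signed measure on $[0,\infty)$ whose total variation has finite moments of all orders. In particular,
\[
b_j(\zeta)=\int\e^{-r\zeta}\mu_j(\mathrm dr),\qquad b_j(\tau\hL_\kp)=\int T(r\tau)\,\mu_j(\mathrm dr).
\]
This class contains exponentials, $\varphi$-functions, resolvents, and their sums and products.

We say that the scheme is \emph{of ETD type} if $\sum_jb_j(\zeta)=(1-\e^{-\zeta})/\zeta$. This means that it is exact for constant $\hN$, and it is the usual condition for preserving steady states.

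If the scheme has classical order at least three, then
\begin{equation}\label{oc}
\sum_jb_j(\zeta)\e^{-c_j\zeta}=\e^{-\zeta}+O(\zeta^3).
\end{equation}
To see this, take the scalar problem $\hL_\kp=\lambda$, $\hN[u]=\lambda'u$, and compare the terms linear in $\lambda'$ with those of the exact solution.

Consider the following equation with a logistic nonlinearity:
\begin{equation}\label{kpp}
u_t=u_x+u_{yy}+1-u^2,\qquad(x,y)\in(\R/2\pi\mathbb Z)^2 .
\end{equation}
It satisfies Assumptions \ref{a1} and \ref{a2} with $\beta=1$, and it belongs to the framework of \cite{DJLQ}.

\begin{theorem}\label{thm:barrier}
Let \eqref{erk} be of ETD type and of order at least three, and let $\kp\ge0$. There is $\tau_0>0$ with the following property. For every $\tau\in(0,\tau_0)$ there is $v^0$ with $\|v^0\|\le1$ such that one step for \eqref{kpp} gives $\|v^1\|>1$.
\end{theorem}

\begin{proof}
Suppose instead that the MBP holds along a sequence $\tau\to0$. Fix $\sg=\pm1$, $\delta\in(0,1]$, $a>0$, and $\phi\in C_c(\R)$ with $0\le\phi\le1$ and $\phi(1)=0$. Choose integers $k=k(\tau)\ge1$ with $k^2\tau\to a$. For small $\tau$, take $v^0=\sg(1-V_0)$, where
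\[
V_0(x,y)=\delta\,\phi(x/\tau)(1+\cos ky),\qquad|x|\le\pi,
\]
is extended periodically. Then $\|v^0\|\le1$. Put $V_j=1-\sg U_j$, $j\ge1$. Since the scheme is of ETD type,
\begin{equation}\label{bar1}
0\le1-\sg v^1=T(\tau)V_0+\tau\sum_jb_j(\tau\hL_\kp)\big[(\kp-2\sg)V_j+\sg V_j^2\big].
\end{equation}
The coefficient operators are bounded uniformly in $\tau$, so $V_j=S(c_j\tau)V_0+O(\tau)$ in the supremum norm. For fixed $r,c\ge0$ and small $\tau$,
\[
\big(S(c\tau)V_0\big)(r\tau,y)=\delta\,\phi(r+c)\big(1+\e^{-k^2c\tau}\cos ky\big).
\]
In particular, $T(\tau)V_0$ vanishes on the line $x=0$.

For each distinct abscissa $c$, let $\nu_c$ be the translate by $c$ of $\sum_{j:c_j=c}\mu_j$, and let $\nu=\sum_c\nu_c$. Evaluate \eqref{bar1} at $x=0$, average over $y$, and divide by $\tau\delta$. The average of $T(r\tau)w$ over the line $x=0$ is $\e^{-\kp r\tau}$ times the average of $w$ over the line $x=r\tau$. Dominated convergence as $\tau\to0$ therefore gives
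\begin{equation}\label{bar2}
(\kp-2\sg)\int\phi\d\nu+\sg\delta\sum_c\Big(1+\frac12\e^{-2ac}\Big)\int\phi^2\d\nu_c\ge0 .
\end{equation}

Take $\sg=-1$ and let $\delta\to0$. Then $\int\phi\d\nu\ge0$ for all admissible $\phi$, so $\nu$ is nonnegative on $\R\setminus\{1\}$. By \eqref{oc}, the moments of $\nu$ of orders $0$, $1$, and $2$ all equal one. Hence $\int(\rho-1)^2\nu(\mathrm d\rho)=0$, and $\nu$ is concentrated at $1$.

The first term of \eqref{bar2} thus vanishes, and so does $\sum_c\int\phi^2\d\nu_c$. Using both signs $\sg$, we obtain $\sum_c\e^{-2ac}\int\phi^2\d\nu_c=0$ for all $a>0$. Distinct exponentials are linearly independent, so $\int\phi^2\d\nu_c=0$ for every $c$ and every admissible $\phi$.

Each $\nu_c$ is therefore concentrated at $1$, and $\sum_j\mu_j$ is a finite sum of point masses. But for a scheme of ETD type, uniqueness of the Laplace transform shows that $\sum_j\mu_j$ is Lebesgue measure on $[0,1]$. This is a contradiction.
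\end{proof}

\begin{remark}
The use of a second moment goes back to \cite{BC,OV}. Theorem \ref{thm:barrier} differs from \cite{OV} in that no free forcing term is available, and Theorem \ref{thm:mbp} shows that this difference matters.

For fixed $\tau$ and $v^0$, the violation persists when a small multiple of $u_{xx}$ is added to \eqref{kpp}, because the semigroups converge strongly. So no single scheme of order three works for all uniformly elliptic operators. In this sense the dependence of \eqref{par} on $H$ is necessary.
\end{remark}

\subsection{Integrating factor schemes of arbitrary order}\label{sec:if}

We now drop Assumption \ref{a3}, require only $\kp>0$ and $\kp\ge\ell$, and allow $g$ to depend continuously on time, with $|g(t)|\le-\beta\hL1$. On the step starting at $t_n$, let
\[
\hE(t,s)w=S(t-s)w+\int_s^tS(t-r)g(t_n+r)\d r,\qquad N_0(\xi)=\xi+f(\xi)/\kp .
\]
The map $\hE(t,s)$ preserves the ball of radius $\beta$, because
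\[
\beta-\sg\hE(t,s)w=S(t-s)(\beta-\sg w)+\int_s^tS(t-r)\big(-\beta\hL1-\sg g(t_n+r)\big)\d r .
\]
So does $N_0$, since it is nondecreasing and $f(\beta)\le0\le f(-\beta)$. The solution satisfies
\begin{equation}\label{ifform}
u(t_n+t)=\e^{-\kp t}\hE(t,0)u(t_n)+\int_0^t\kp\e^{-\kp(t-s)}\hE(t,s)N_0(u(t_n+s))\d s .
\end{equation}
This is the variation-of-constants formula: by Fubini's theorem, the terms containing $g$ add up to $\int_0^tT(t-r)g(t_n+r)\d r$.

We apply the classical device of nested quadrature to \eqref{ifform}. Let $x_{kj}$ and $w_{kj}$ be the nodes and weights of the Gauss--Legendre rule on $[0,1]$ with $\lceil k/2\rceil$ points. Put $Y_0(t)=\e^{-\kp t}\hE(t,0)v^n$ and
\begin{equation}\label{ifs}
Y_k(t)=Y_0(t)+\kp t\sum_jw_{kj}\e^{-\kp(1-x_{kj})t}\,\hE(t,x_{kj}t)N_0\big(Y_{k-1}(x_{kj}t)\big),\qquad v^{n+1}=Y_p(\tau).
\end{equation}
For $g=0$ this is an IF Runge--Kutta scheme of the form \eqref{erk}. The mechanism of the next proof, namely positive weights and an inequality for a sum of exponentials, is that of \cite{LLJF}. Our observation is that Gauss rules satisfy this inequality at every order.

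\begin{theorem}\label{thm:if}
Under Assumptions \ref{a1} and \ref{a2}, with $g$ and $\kp$ as above, the scheme \eqref{ifs} satisfies $\|v^n\|\le\beta$ for every $p\ge1$ and $\tau>0$. If $\hL$ is bounded and $f$ and $g$ are of class $C^p$, the scheme converges with order $p$. The error constant may depend on the norm of $\hL$.
\end{theorem}

\begin{proof}
The weights are positive. The error of the $m$-point Gauss rule, taken as integral minus sum, is a positive multiple of a value of the $2m$th derivative of the integrand. All derivatives of $x\mapsto\e^{\kp tx}$ are positive, so
\[
\e^{-\kp t}+\kp t\sum_jw_{kj}\e^{-\kp(1-x_{kj})t}\le\e^{-\kp t}+\kp t\int_0^1\e^{-\kp(1-x)t}\d x=1 .
\]
Induction on $k$ gives $\|Y_k(t)\|\le\beta$.

Since $N_0$ has Lipschitz constant at most $2$, the same inequality shows that $v^n\mapsto Y_k(t)$ has Lipschitz constant at most $\e^{-\kp t}+2^k(1-\e^{-\kp t})\le1+2^k\kp t$. Now start from $u(t_n)$, and let $\delta_k=\sup_{t\le\tau}\|Y_k(t)-u(t_n+t)\|$. Then $\delta_0\le\kp\beta\tau$. The integrand in \eqref{ifform} is of class $C^p$, and the $k$th rule is exact for degree $k-1$. Hence $\delta_k\le2\kp\tau\delta_{k-1}+O(\tau^{k+1})$, and so $\delta_p=O(\tau^{p+1})$. Convergence follows as in Theorem \ref{thm:err}.
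\end{proof}

\section{Extension to vector- and matrix-valued equations}\label{sec:matrix}

Let $U$ take values in $\R^{d_1\times d_2}$, let $\hL$ act entrywise, and consider
\begin{equation}\label{mat}
U_t=\hL U+f(U)+g,\qquad f(U)=U-UU^TU .
\end{equation}
This is the model of \cite{LQW}. It contains the vector-valued and square matrix-valued equations of \cite{DJLQ}, with no symmetry assumption. Write $|\cdot|_2$ for the spectral norm, and let $\|U\|=\max_K|U|_2$. We assume $\|U_0\|\le1$ and $|g|_2\le-\hL1$. The energy is defined with the Frobenius inner product and $F(U)=\frac14|I-U^TU|_F^2$.

\begin{lemma}\label{lem:mat}
If $|U|_2\le1$ and $x,y$ are unit vectors, then $|x^Tf(U)y|\le4(1-x^TUy)$.
\end{lemma}

\begin{proof}
Put $\nu=1-x^TUy$, $\xi=Uy-x$, and $\zeta=U^Tx-y$. Then $x\cdot\xi=y\cdot\zeta=-\nu$ and $|\xi|^2,|\zeta|^2\le2\nu$. Expanding $x^TUU^TUy=(y+\zeta)^TU^T(x+\xi)$ gives
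\[
x^Tf(U)y=2\nu-\big(|\xi|^2+|\zeta|^2+\xi^TU\zeta\big).
\]
The expression in parentheses lies in $[0,6\nu]$.
\end{proof}

\begin{theorem}
Under Assumptions \ref{a1} and \ref{a3}, Theorems \ref{thm:mbp}, \ref{thm:err}, and \ref{thm:energy} hold for \eqref{mat} with $\beta=1$, $\ell=4$, and the same parameters \eqref{par}.
\end{theorem}

\begin{proof}
Replace the two functionals $w\mapsto\sg w$ by the family $W\mapsto x^TWy$, indexed by pairs of unit vectors. These functionals commute with $S(t)$, and $\|W\|\le1$ holds exactly when $1-x^TWy\ge0$ for all of them. By Lemma \ref{lem:mat} and $\kp\ge8$, \eqref{split} holds with
\[
q=-\hL1-x^Tgy,\qquad\hM[W]=\kp(1-x^TWy)-x^Tf(W)y .
\]
The proof of Lemma \ref{lem:key} uses no other property of the nonlinear term, so the MBP follows.

The derivative of $f$ at $U$ is $Y\mapsto Y-YU^TU-UY^TU-UU^TY$. On the convex set $|U|_2\le1$, it has norm at most $4$ for both the spectral and the Frobenius norm. Also, $S(t)$ is a contraction for $\|\cdot\|$, as the same functionals show. The proofs of Theorems \ref{thm:err} and \ref{thm:energy} therefore apply unchanged.
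\end{proof}

\section{Concluding remarks}\label{sec:end}

Whether linear ETD Runge--Kutta schemes of order greater than two can preserve the MBP depends on the linear operator. For the full class of \cite{DJLQ} they cannot. Under a Harnack inequality they exist at every order, and they also dissipate the original energy for every time step. The reason is that the distance from the numerical solution to the bound inherits the Harnack inequality, so that small negative weights are dominated by positive weights at later times.

Several questions remain. The constants \eqref{par} are very pessimistic, and we have not found schemes with few stages or carried out numerical experiments. Our ETD results assume time-independent boundary data. They also need $\kp\ge2\ell$ for the MBP, where \cite{DJLQ} needs only $\kp\ge\ell$, and $\kp\ge4p^2\ell$ for the energy law. We do not know whether these restrictions are necessary. A third- or fourth-order scheme of practical size for the central difference Laplacian is a natural next goal.

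\end{document}
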